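\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short construction of global $\mathrm{bmo}^{-1}$ radially symmetric solutions for compressible Navier--Stokes equations with bounded initial density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Haspot's existence theorem for the viscous shallow water system with radial data whose density and effective velocity are merely bounded. The solution is local in time for $N=2,3$, with momentum in the Koch--Tataru space. It is global for $N=2$ if the data are away from vacuum and have finite BD entropy. We obtain it as a limit of solutions of a semilinear heat system. The nonlinear part of the momentum is a bounded function, so no bilinear estimate in the Koch--Tataru space is needed. The global bound follows from the maximum principle and one logarithmic inequality, without the classical energy or higher moments of the velocities. The $L^1$ assumptions of the original statement are not needed for existence, and the same proof covers $N=1$ without symmetry.
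\end{abstract}

\section{Introduction}

The subject of this paper is the compressible Navier--Stokes system in $\R^N$ with shallow water viscosity,
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-2\mu\dv(\rho Du)+\n P(\rho)=0.
\end{cases}
\end{equation}
The unknowns are the density $\rho\ge0$ and the velocity $u$. We write $Du$ for the symmetric part of $\n u$, and take $P(\rho)=a\rho^\gamma$ with $a,\mu>0$ and $\gamma\ge2$. Our conventions are $(\dv(f\otimes g))_j=\sum_i\p_i(f_ig_j)$ and $\curl f=\n f-{}^t\n f$. \emph{A norm $\|\cdot\|$ without subscript is always that of $L^\infty(\R^N)$.}

In terms of the momentum $m=\rho u$ and the effective velocity $v=u+2\mu\n\ln\rho$ (see \cite{BD,BDZ,H1,H}), system \eqref{NS} takes the augmented form
\begin{equation}\label{aug}
\begin{cases}
\p_t\rho+\dv m=0,\\
\p_tm+\frac12\dv(m\otimes v+v\otimes m)-\mu\D m-\mu\n\dv m+\n P(\rho)=0,\\
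\p_t(\rho v)+\dv(m\otimes v)-\mu\dv(\rho\curl v)+\n P(\rho)=0,
\end{cases}
\end{equation}
which keeps a meaning in the presence of vacuum. A \emph{weak solution} of \eqref{NS} or \eqref{aug} on $[0,T]$ satisfies the equations against test functions in $C_c^\infty([0,T)\times\R^N)$, with the initial values $\rho_0$, $m_0$, $\rho_0v_0$ for $\rho$, $m$, $\rho v$. As usual for these systems, a product $\rho\,\p_iw$ is read as $\p_i(\rho w)-w\,\p_i\rho$.

For $N\ge2$, a function is called radial if it depends only on $|x|$, and a vector field is called radial if it has the form $g(|x|)x/|x|$. Bounded radial fields are gradients, and any two of them are parallel. They therefore satisfy, in the sense of distributions,
\begin{equation}\label{rad}
\curl f=0,\qquad \n\dv f=\D f,\qquad f\otimes g=g\otimes f.
\end{equation}
When $\curl v=0$, the entropy of Bresch and Desjardins \cite{BD} (BD entropy), with its dissipation included, is
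\begin{equation}\label{BD}
E(\rho,v)(t)=\int_{\R^N}\Big(\frac12\rho|v|^2+\Pi(\rho)\Big)(t,x)\,dx+\frac{8a\mu}{\gamma}\int_0^t\|\n\rho^{\gamma/2}\|_{L^2}^2\,ds,
\end{equation}
where $\Pi(\rho)=\frac a{\gamma-1}\big(\rho^\gamma-1-\gamma(\rho-1)\big)\ge0$. Its initial value, denoted by $E_0$, contains no derivative of $\rho_0$ or $v_0$. It can thus be finite for a density with jumps, in which case the kinetic energy is infinite.

The momentum will be measured in the norm of Koch and Tataru \cite{KT}, which is attached to data in $\mathrm{bmo}^{-1}$, and in the norm of $\widetilde L^\infty_T(B^{-1}_{\infty,\infty})\cap\widetilde L^1_T(B^1_{\infty,\infty})$:
\begin{align*}
\|m\|_{\cE_T}&=\sup_{0<t<T}\sqrt t\,\|m(t)\|+\sup_{x\in\R^N,\ 0<t<T}\Big(t^{-N/2}\int_0^t\!\int_{B(x,\sqrt t)}|m|^2\,dy\,ds\Big)^{1/2},\\
\|m\|_{\cE^1_T}&=\sup_{j\ge-1}\Big(2^{-j}\sup_{0<t<T}\|\D_jm(t)\|+2^j\int_0^T\|\D_jm(t)\|\,dt\Big).
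\end{align*}
Here $\dot\D_j$, $j\in\mathbb Z$, are the Littlewood--Paley blocks, $\D_j=\dot\D_j$ for $j\ge0$, and $\D_{-1}$ is the low frequency cut-off \cite{BCD}. The homogeneous norm $\|m\|_{\dot\cE^1_T}$ is defined in the same way with $\dot\D_j$, $j\in\mathbb Z$. We write $(\rho,v,m)\in Y_T$ if $\rho$ and $v$ are bounded on $(0,T)\times\R^N$ and $\|m\|_{\cE_T}+\|m\|_{\cE^1_T}<\infty$.

\medskip
Global weak solutions of \eqref{NS} were constructed by Vasseur and Yu \cite{VY} and by Li and Xin \cite{LX} under the condition $\n\sqrt{\rho_0}\in L^2$, which rules out jumps. Haspot \cite{H} showed that for radial data a solution in $Y_T$ exists when $\rho_0$ and $v_0$ have no regularity beyond boundedness, and that in the plane it is global under integrability assumptions. His proof first builds global strong solutions in critical Besov spaces, through weighted $L^p$ estimates on $u$ and $v$ and a blow-up criterion. These serve as approximate solutions, and are bounded in $Y_T$ by the Koch--Tataru bilinear argument and by paraproduct estimates. Time-weighted energy estimates and $L^1$ estimates then allow the strong theory to be restarted at a positive time.

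Large radial solutions with Sobolev data have since been studied by Huang, Meng and Zhang \cite{HMZ}, Chen, Zhang and Zhu \cite{CZZ}, K.~Li \cite{Li}, Huang, Lei and Meng \cite{HLM}, and Huang and Meng \cite{HM}, among others. These works go much further in other directions, such as more general viscosities, boundaries, swirl and large time behavior. They bound the density through higher moments of the velocities, or through one-sided comparisons and estimates of the enclosed mass, and then propagate higher regularity. Those set in the plane could replace the strong theory in Haspot's argument, but not the treatment of the rough data.

\medskip
Our proof uses no existence theorem for compressible fluids. From \cite{H} we keep the heat equations for $\rho$ and $m$, and the idea of coupling them for short times with a supremum bound on $v$. The rest is replaced by three observations.

First, a small diffusion can be added to the equation for $v$ without changing those two heat equations. The approximate system is then semilinear and is solved by Picard iteration. It is a Navier--Stokes--Korteweg system written with two effective velocities. This algebraic structure is known \cite{J,AS,GHMZ}, and Burtea and Haspot \cite{BH} used vanishing capillarity to reach discontinuous densities in one dimension.

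Second, the Duhamel term of the momentum is bounded, because $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$. The integral part of the $\cE_T$ norm has to be checked only for the free heat flow.

Third, $u$ and $v$ solve drift-diffusion equations with the same right-hand side, a multiple of $P'(\rho)(u-v)$. Hence $Z=\|u\|+\|v\|$ grows at a rate of at most $C\|\rho\|^{\gamma-1}$. Since $Z$ controls $\n\ln\rho$, in the plane this rate is bounded by $C(1+\|\n\rho^{\gamma/2}\|_{L^2}^2)\ln(e+Z)$. The factor in front of the logarithm is locally integrable in time by the BD entropy, so Gronwall's lemma applies. Closing an estimate through a logarithmic inequality is the method of Brezis and Gallouet \cite{BG}. Pointwise comparison arguments for the velocities appear in \cite{Li,HLM,HM}. The radial Cauchy--Schwarz inequality of Lemma \ref{log} appears in \cite{HLM,HM}, where it gives a density bound that is singular at the origin. The step that, to our knowledge, is new is to cut this singularity off at radius of order $1/Z$ and insert the result in the maximum principle.

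\section{Main results}

\begin{theorem}\label{main}
Let $N=2,3$ and $\gamma\ge2$. Let $\rho_0\ge0$ and $v_0$ be radial and belong to $L^\infty(\R^N)$, and set
\begin{equation}\label{m0}
m_0=\rho_0v_0-2\mu\n\rho_0.
\end{equation}
\begin{enumerate}
\item There are $T>0$, depending only on $N,a,\gamma,\mu,\|\rho_0\|,\|v_0\|$, and a radial weak solution $(\rho,m,v)$ of \eqref{aug} on $[0,T]$ such that $(\rho,v,m)\in Y_T$ and $m=\rho v-2\mu\n\rho$. If $v_0\in L^1(\R^N)$, then also $\|m\|_{\dot\cE^1_T}<\infty$.
\item If $1/\rho_0\in L^\infty(\R^N)$, then $1/\rho\in L^\infty([0,T]\times\R^N)$, the velocity $u=m/\rho$ belongs to $L^2_{loc}([0,T]\times\R^N)$, and $(\rho,u)$ is a weak solution of \eqref{NS} on $[0,T]$.
\item If $N=2$, $1/\rho_0\in L^\infty(\R^2)$ and $\rho_0-1,\,v_0\in L^2(\R^2)$, then there is a global weak solution of \eqref{NS}. It has the properties in 1 and 2 on every bounded time interval, and
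\[
E(\rho,v)(t)\le E_0<\infty\qquad\text{for all }t>0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{H}, which is the first theorem of Section 2 there. That statement also assumes $v_0\in L^1$ in part 1, and $u_0,v_0\in L^1$ in part 3. It prints \eqref{m0} with a plus sign, but the minus sign is imposed by the definition of $v$ and is the one used for the approximate data in \cite{H}. The space $Y_T$ is displayed in \cite{H} with homogeneous Besov norms and estimated with nonhomogeneous ones, so we prove both versions. The separate theorem of \cite{H} on strong solutions in Besov spaces is neither used nor reproved here.
\end{remark}

\begin{remark}
The identity $2\mu\n\rho=\rho v-m$ gives $\|\n\rho(t)\|\le C/\sqrt t$ on $(0,T]$. This is the instantaneous smoothing of the density found in \cite{H}.
\end{remark}

The one-dimensional theorem of \cite{H} comes with the same proof.

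\begin{theorem}\label{oneD}
Let $N=1$ and $\gamma\ge2$. All three parts of Theorem \ref{main} hold on $\R$, with the symmetry conditions omitted.
\end{theorem}

Theorem \ref{main} is proved in Section \ref{s3} and Theorem \ref{oneD} in Section \ref{s4}. The Appendix recalls the Picard iteration for semilinear heat systems.

\section{Proof of Theorem \ref{main}}\label{s3}

Set $\nu=2\mu$, $S(t)=e^{\nu t\D}$ and $M=1+\|\rho_0\|+\|v_0\|$. We use three elementary facts.
\begin{itemize}
\item[(H)] $S(t)$ preserves order, $\|S(t)f\|\le\|f\|$, and $\|\n S(t)f\|\le Ct^{-1/2}\|f\|$.
\item[(G)] If $y\ge0$ is continuous and $y(t)\le A+B\int_0^t(t-s)^{-1/2}y(s)\,ds$, then $y(t)\le2Ae^{4\pi B^2t}$. (Multiply by $e^{-4\pi B^2t}$ and take the supremum over compact intervals.)
\item[(M)] Let $w$ be a smooth bounded vector field with $\p_tw+\beta\cdot\n w-c\D w+qw=g$, where $c>0$ is constant and the field $\beta$ and the scalar $q\ge0$ are bounded. Then $\|w(t)\|\le\|w(t_0)\|+\int_{t_0}^t\|g\|\,ds$. (Apply the scalar maximum principle to $w\cdot\xi$ for each unit vector $\xi$.)
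\end{itemize}

\subsection*{Approximate solutions and their symmetry}

Let $(j_n)_{n\ge1}$ be a sequence of nonnegative radial mollifiers with compact support, and put
\[
\rho_0^n=1+j_n*\Big(\mathbf 1_{B(0,n)}\big(\max(\rho_0,\tfrac1n)-1\big)\Big),\qquad v_0^n=j_n*\big(\mathbf 1_{B(0,n)}v_0\big).
\]
These data are radial and converge to $(\rho_0,v_0)$ in $L^1_{loc}$. Since $\rho_0^n\ge1/n$, both $\ln\rho_0^n$ and $v_0^n$ belong to $C_c^\infty$. Moreover
\begin{equation}\label{data}
\|\rho_0^n\|+\|v_0^n\|\le M,\qquad \rho_0^n\ge\min(1,\operatorname{ess\,inf}\rho_0),\qquad \|v_0^n\|_{L^p}\le\|v_0\|_{L^p}\quad(1\le p\le\infty).
\end{equation}
With $\e=\mu/n$, consider the semilinear heat system
\begin{equation}\label{app}
\begin{cases}
\p_t\sigma-\nu\D\sigma=-\dv v-v\cdot\n\sigma+\nu|\n\sigma|^2,\\
\p_tv-\e\D v=-\big(v-(\nu+\e)\n\sigma\big)\cdot\n v-P'(e^\sigma)\n\sigma,\\
(\sigma,v)|_{t=0}=(\ln\rho_0^n,v_0^n).
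\end{cases}
\end{equation}
By Lemma \ref{picard} of the Appendix, it has a unique maximal solution, which lies in $C^1([0,T^*);H^s)$ for all $s$. If $T^*<\infty$, this solution is unbounded in $W^{1,\infty}$. We omit the index $n$ until we pass to the limit. Constants are independent of $n$ unless they are written $C_n$.

By uniqueness, $\sigma(t,Qx)=\sigma(t,x)$ and $v(t,Qx)=Qv(t,x)$ for every orthogonal matrix $Q$. Taking for $Q$ the reflections that fix $x$ shows that $v(t,x)$ is parallel to $x$. So the solution is radial. Define
\[
\kappa=\nu-\e\in[\mu,\nu),\quad \rho=e^\sigma,\quad u=v-\kappa\n\sigma,\quad m=\rho u,\quad b=v-\nu\n\sigma,\quad k=\frac{P'(\rho)}{\kappa}>0.
\]

\begin{lemma}\label{alg}
On $[0,T^*)\times\R^N$ we have
\begin{gather}
\p_t\rho-\nu\D\rho+\dv(\rho v)=0,\qquad m=\rho v-\kappa\n\rho,\label{erho}\\
\p_tm-\nu\D m+\dv(v\otimes m)+\n P(\rho)=0,\label{em}\\
\p_t(\rho v)-\e\D(\rho v)+\dv(m\otimes v)+\n P(\rho)=0,\label{eq}\\
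\p_tv+(b-\e\n\sigma)\cdot\n v-\e\D v=k(u-v),\label{ev}\\
\p_tu+(b-\nu\n\sigma)\cdot\n u-\nu\D u=k(u-v).\label{eu}
\end{gather}
\end{lemma}

\begin{proof}
Let $\cD=\p_t+b\cdot\n$ and $\cL=\D+\n\sigma\cdot\n$. Note that $k(u-v)=-P'(\rho)\n\sigma=-\rho^{-1}\n P(\rho)$. System \eqref{app} reads
\[
\cD\sigma=-\dv b,\qquad \cD v=\e\cL v+k(u-v).
\]
The first equation means $\p_t\rho+\dv(\rho b)=0$, which gives \eqref{erho}. The second is \eqref{ev}. Because $\n b$ is symmetric, the gradient of the first equation is $\cD\n\sigma=-\cL b$. Hence
\[
\cD u=\cD v-\kappa\cD\n\sigma=\cL(\e v+\kappa b)+k(u-v).
\]
As $\e v+\kappa b=\nu u$, this is \eqref{eu}. Finally, for any field $w$ and constant $c$,
\[
\rho(\cD w-c\cL w)=\p_t(\rho w)-c\D(\rho w)+\dv\big(\rho(b+c\n\sigma)\otimes w\big).
\]
Since $b+\nu\n\sigma=v$ and $b+\e\n\sigma=u$, the choices $(w,c)=(u,\nu)$ and $(v,\e)$ give \eqref{em} and \eqref{eq}.
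\end{proof}

\subsection*{Uniform estimates on a short time interval}

All the bounds in $Y_T$ will follow from a bound on the continuous function
\[
X(t)=\sup_{0\le s\le t}\big(\|\rho(s)\|+\|v(s)\|+\sqrt s\,\|m(s)\|\big),\qquad 0\le t<T^*.
\]

\begin{proposition}\label{short}
There are $T,R>0$, depending only on $N,a,\gamma,\mu,M$, such that $X\le R$ on $[0,T]\cap[0,T^*)$.
\end{proposition}

\begin{proof}
Write $X=X(t)$. Duhamel's formula for \eqref{erho} and (H) give
\begin{equation}\label{brho}
\|\rho(t)\|\le M+C\int_0^t\frac{\|v(s)\|\,\|\rho(s)\|}{\sqrt{t-s}}\,ds\le M+C\sqrt t\,X^2.
\end{equation}
Apply (M) to \eqref{ev} with $q=k$ and $g=ku=\frac{a\gamma}\kappa\rho^{\gamma-2}m$. Since $\gamma\ge2$,
\[
\|v(t)\|\le M+C\int_0^t\|\rho\|^{\gamma-2}\|m\|\,ds\le M+C\sqrt t\,X^{\gamma-1}.
\]
Put $F=v\otimes m+P(\rho)\,\mathrm{Id}$ and $m_0^n=\rho_0^nv_0^n-\kappa\n\rho_0^n$. By \eqref{em},
\begin{equation}\label{duh}
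m(t)=S(t)m_0^n-\int_0^tS(t-s)\dv F(s)\,ds,\qquad \|F(s)\|\le C\big(s^{-1/2}X^2+X^\gamma\big).
\end{equation}
Using (H) and $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$, we find
\begin{equation}\label{bm}
\|m(t)+\kappa\n S(t)\rho_0^n\|\le M^2+C\big(X^2+\sqrt t\,X^\gamma\big),
\end{equation}
while $\sqrt t\,\|\n S(t)\rho_0^n\|\le CM$. Adding these bounds, we obtain $C_0=C_0(N,a,\gamma,\mu)\ge1$ such that
\[
X(t)\le C_0M^2+C_0\sqrt t\,(1+X(t))^\gamma\qquad\text{for }t\le1,\ t<T^*.
\]
Take $R=2C_0M^2$ and $T\in(0,1]$ with $\sqrt T(1+R)^\gamma<M^2$. Then $X(0)\le M<R$, and $X(t)=R$ is impossible for $t\le T$.
\end{proof}

\subsection*{Lower bound on the density, $\mathrm{bmo}^{-1}$ and Besov estimates on the momentum}

\begin{proposition}\label{cons}
Let $\tau,R>0$ be any numbers such that $X\le R$ on $[0,\tau]\cap[0,T^*)$. Then $T^*>\tau$, and there is $C=C(N,a,\gamma,\mu,M,\tau,R)$ such that
\[
\rho\ge C^{-1}\inf\rho_0^n\quad\text{on }[0,\tau]\times\R^N,\qquad \|m\|_{\cE_\tau}+\|m\|_{\cE^1_\tau}\le C,\qquad \|m\|_{\dot\cE^1_\tau}\le C(1+\|v_0\|_{L^N}).
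\]
\end{proposition}

\begin{proof}
\emph{Lower bound.} The first equation of \eqref{app} implies $\p_t\sigma-\nu\D\sigma\ge-\dv v-|v|^2/(4\nu)$. By Duhamel's formula and (H),
\[
\sigma(t,x)\ge\inf\ln\rho_0^n-CR\sqrt t-\frac{R^2t}{4\nu}\qquad\text{for }t\in[0,\tau]\cap[0,T^*).
\]

\emph{Continuation.} Suppose that $T^*\le\tau$. Then $\sigma$, $v$ and $m$ are bounded on $[0,T^*)\times\R^N$ (for $m$ near $t=0$, by smoothness). So is $\n\sigma=(v-m/\rho)/\kappa$. The right-hand side of the second equation of \eqref{app} is thus bounded by $C_n(1+|\n v|)$, and
\[
\|\n v(t)\|\le C_n+C_n\int_0^t(t-s)^{-1/2}\|\n v(s)\|\,ds.
\]
By (G), $(\sigma,v)$ stays bounded in $W^{1,\infty}$, which is a contradiction.

\emph{The $\cE_\tau$ norm.} By \eqref{bm}, $|m|\le C+\nu|\n f|$ with $f(s)=S(s)\rho_0^n$. It remains to check the classical Carleson estimate for $f$ (cf.\ \cite{FS,KT}). Fix $\chi\in C_c^\infty$ with $\chi\ge\mathbf 1_{B(0,1)}$, and let $\varphi(y)=\chi((y-x)/\sqrt t)$. Integrating the identity $2\nu|\n f|^2=(\nu\D-\p_s)f^2$ against $\varphi$ gives
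\[
2\nu\int_0^t\!\int_{B(x,\sqrt t)}|\n f|^2\,dy\,ds\le\int(\rho_0^n)^2\varphi\,dy+\nu\int_0^t\!\int f^2|\D\varphi|\,dy\,ds\le CM^2t^{N/2}.
\]

\emph{The Besov norms.} We use the standard inequalities \cite[Lemmas 2.1 and 2.4]{BCD}
\[
\|\dot\D_j\n g\|\le C2^j\|g\|,\qquad \|\dot\D_jg\|\le C\min\big(\|g\|,2^j\|g\|_{L^N}\big),\qquad \|S(t)\dot\D_jg\|\le Ce^{-c4^jt}\|\dot\D_jg\|.
\]
For every $j\in\mathbb Z$, they turn \eqref{duh} into
\[
2^{-j}\|\dot\D_jm(t)\|\le Ce^{-c4^jt}\,2^{-j}\|\dot\D_jm_0^n\|+C\int_0^te^{-c4^j(t-s)}\|F(s)\|\,ds.
\]
Since $\int_0^\tau\|F\|\,ds\le C$ and $2^{-j}\|\dot\D_j\n\rho_0^n\|\le CM$, taking the supremum and the integral in $t$ yields
\[
2^{-j}\sup_{t\le\tau}\|\dot\D_jm(t)\|+2^j\int_0^\tau\|\dot\D_jm\|\,dt\le C\big(1+2^{-j}\|\dot\D_j(\rho_0^nv_0^n)\|\big).
\]
By \eqref{data}, the right-hand side is at most $C$ for $j\ge0$, and at most $C(1+\|v_0\|_{L^N})$ for all $j$. For the remaining block, \eqref{erho} gives $\|\D_{-1}m\|\le C(\|\rho v\|+\|\rho\|)$.
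\end{proof}

\subsection*{Weak solution of \eqref{aug} in finite time}

We restore the index $n$. Let $\tau>0$ be such that
\begin{equation}\label{unif}
T_n^*>\tau\quad\text{for all }n,\qquad \sup_nX_n(\tau)<\infty.
\end{equation}
By Propositions \ref{short} and \ref{cons}, this holds for $\tau=T$.

Let $g$ stand for $\rho_n$ or $m_n$, and let $\delta>0$. By \eqref{erho} and \eqref{em}, $\p_tg-\nu\D g=\dv G$, where $g$ and $G$ are bounded on $[\delta,\tau]\times\R^N$ uniformly in $n$. For $0<\eta<\delta$ and $t\in[2\delta,\tau]$, Duhamel's formula gives
\[
\|g(t)-S(\eta)g(t-\eta)\|\le C_\delta\sqrt\eta.
\]
The gradient of $S(\eta)g(t-\eta)$ and its time derivative $S(\eta)(\nu\D g+\dv G)(t-\eta)$ are bounded by $C_{\delta,\eta}$. Hence $(\rho_n)$ and $(m_n)$ are equicontinuous on $[2\delta,\tau]\times\R^N$. Along a subsequence,
\[
(\rho_n,m_n)\to(\rho,m)\ \text{ locally uniformly in }(0,\tau]\times\R^N,\qquad v_n\rightharpoonup v\ \text{ weakly-$*$ in }L^\infty((0,\tau)\times\R^N),
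\]
and the limits are radial. By dominated convergence, the dyadic blocks of $m_n(t)$ converge pointwise for each $t>0$. So Fatou's lemma transfers the bounds of Proposition \ref{cons} to the limit. Thus $(\rho,v,m)\in Y_\tau$, and $\|m\|_{\dot\cE^1_\tau}<\infty$ if $v_0\in L^1\cap L^\infty\subset L^N$.

Since $\rho_n\le C$ and $|m_n|\le C/\sqrt t$, the sequences $\rho_n$, $P(\rho_n)$ and $m_n$ converge strongly in $L^1_{loc}([0,\tau]\times\R^N)$. Their products with $v_n$ therefore converge weakly. The initial values converge as distributions, $\e\to0$ and $\kappa\to\nu$. We may then pass to the limit in the weak forms of \eqref{erho}--\eqref{eq}. This gives $m=\rho v-\nu\n\rho$ and
\begin{equation}\label{lim}
\begin{cases}
\p_t\rho+\dv m=0,\\
\p_tm+\dv(v\otimes m)-\nu\D m+\n P(\rho)=0,\\
\p_t(\rho v)+\dv(m\otimes v)+\n P(\rho)=0,
\end{cases}
\end{equation}
with initial values $\rho_0$, $m_0$, $\rho_0v_0$. For almost every $t$, the fields $m$, $v$ and $\n\rho$ are bounded and radial. By \eqref{rad}, $v\otimes m=m\otimes v$, $\n\dv m=\D m$, and $\rho\curl v=\curl(\rho v)-\n\rho\otimes v+v\otimes\n\rho=0$. So \eqref{lim} is \eqref{aug}, and part 1 is proved.

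\subsection*{Weak solution of \eqref{NS} when $1/\rho_0$ is bounded}

We keep a time $\tau$ satisfying \eqref{unif}. By \eqref{data} and Proposition \ref{cons}, $1/\rho$ is bounded on $[0,\tau]\times\R^N$. The $\cE_\tau$ bound then shows that $u=m/\rho$ and $\n\rho=(\rho v-m)/\nu$ belong to $L^2_{loc}([0,\tau]\times\R^N)$. Hence $\rho u\otimes u$ and $\n\rho\otimes u$ are locally integrable up to $t=0$. By \eqref{rad}, $\rho Du=Dm-\n\rho\otimes u$ and $\dv Dm=\D m$. Consequently
\[
\rho u\otimes u-\nu\rho Du=(\rho u+\nu\n\rho)\otimes u-\nu Dm=v\otimes m-\nu Dm,
\]
and the first two equations of \eqref{lim} are \eqref{NS}. This proves part 2.

\subsection*{Global weak solution when $N=2$}

Assume the hypotheses of part 3. Our aim is to prove \eqref{unif} for every $\tau$. We again omit the index $n$ on the approximate solutions.

Multiply \eqref{ev} by $\rho v$ and the first equation of \eqref{erho} by $\Pi'(\rho)$. Using $\p_t\rho+\dv(\rho b)=0$ and $\rho\Pi''=P'$, we get
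\begin{align*}
\frac d{dt}\int\frac12\rho|v|^2\,dx&=-\e\int\rho|\n v|^2\,dx-\int v\cdot\n P(\rho)\,dx,\\
\frac d{dt}\int\Pi(\rho)\,dx&=-\frac{8a\mu}\gamma\int|\n\rho^{\gamma/2}|^2\,dx+\int v\cdot\n P(\rho)\,dx.
\end{align*}
Their sum gives the BD inequality
\begin{equation}\label{BDn}
E(\rho,v)(t)\le E_0^n:=\int\Big(\frac12\rho_0^n|v_0^n|^2+\Pi(\rho_0^n)\Big)dx,\qquad 0\le t<T^*.
\end{equation}
For large $n$ we have $\max(\rho_0,1/n)=\rho_0$, so $(\rho_0^n-1,v_0^n)\to(\rho_0-1,v_0)$ in $L^2$, with a uniform bound in $L^\infty$. Since $\Pi(1)=0$ and $|\Pi'(z)|\le C|z-1|$ on $[0,M]$, it follows that $E_0^n\to E_0<\infty$.

The dimension enters only through the next lemma.

\begin{lemma}\label{log}
Let $\rho\in C^1(\R^2)$ be positive and radial, with $\int\Pi(\rho)\,dx\le K$ and $\|\n\ln\rho\|\le\Lambda$, where $\Lambda\ge1$. Then
\[
\|\rho\|^\gamma\le C\big(1+\|\n\rho^{\gamma/2}\|_{L^2}^2\ln(1+\Lambda)\big),\qquad C=C(a,\gamma,K).
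\]
\end{lemma}

\begin{proof}
Regard $\rho$ and $f=\rho^{\gamma/2}$ as functions of the radius. Given $r\ge0$, put $r_1=r+1/\Lambda$. Then $\rho(r)\le e\rho(r_1)$. The annulus $r_1\le|x|\le r_1+1$ has area at least $\pi$, so $\Pi(\rho(r_2))\le K/\pi$ for some $r_2\in[r_1,r_1+1]$. As $\Pi(z)\to\infty$ when $z\to\infty$, this gives $f(r_2)\le C$. Finally $r_2/r_1\le1+\Lambda$, and so
\[
|f(r_1)-f(r_2)|^2\le\int_{r_1}^{r_2}\frac{ds}s\int_{r_1}^{r_2}|f'(s)|^2s\,ds\le\frac{\ln(1+\Lambda)}{2\pi}\,\|\n f\|_{L^2}^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{global}
Under the hypotheses of part 3, \eqref{unif} holds for every $\tau>0$.
\end{proposition}

\begin{proof}
Let $T$ be the time given by Proposition \ref{short}, and let $\tau>T$. Put
\[
Z(t)=\|u(t)\|+\|v(t)\|,\qquad I(t)=\|\n\rho^{\gamma/2}(t)\|_{L^2}^2.
\]
By \eqref{BDn}, $\int_0^{T^*}I\,dt\le C$. By Propositions \ref{short} and \ref{cons}, we have $T^*>T$ and, since $u=m/\rho$, also $Z(T)\le C$. Apply (M) with $q=0$ to \eqref{ev} and \eqref{eu}. For $T\le t<T^*$ this gives
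\[
Z(t)\le W(t):=e+Z(T)+2\int_T^t\|k(s)\|\,Z(s)\,ds.
\]
Now $\n\ln\rho=(v-u)/\kappa$, so Lemma \ref{log} applies with $\Lambda=(1+1/\mu)W(t)$ and $K=\sup_nE_0^n$. Hence
\[
\|k\|\le C(1+\|\rho\|^\gamma)\le C(1+I)\ln W,\qquad W'=2\|k\|Z\le C(1+I)\,W\ln W.
\]
Integrating, we obtain $\ln\ln W(t)\le C(1+t)$.

Thus $u$ and $v$ are bounded on $[T,\tau]\cap[0,T^*)$, uniformly in $n$. In particular $v$ is uniformly bounded on the whole of $[0,\tau]\cap[0,T^*)$. The first inequality in \eqref{brho} and (G) give the same for $\rho$, and then $m=\rho u$ is uniformly bounded for $t\ge T$. So $X$ is bounded on $[0,\tau]\cap[0,T^*)$ independently of $n$, and Proposition \ref{cons} gives $T^*>\tau$.
\end{proof}

The two preceding subsections now apply for every $\tau$. A diagonal extraction gives a global weak solution of \eqref{NS} with the properties of parts 1 and 2 on every bounded interval.

It remains to pass to the limit in \eqref{BDn}. The formula $v=(m+\nu\n\rho)/\rho$ defines $v(t)$ for every $t>0$. Fix such a $t$. The bounded sequence $\rho_nv_n(t)=m_n(t)+\kappa\n\rho_n(t)$ converges to $\rho v(t)$ as distributions, hence weakly-$*$ in $L^\infty$. Since $\rho_n(t)\to\rho(t)>0$ locally uniformly, \eqref{BDn} shows that $\sqrt{\rho_n}\,v_n(t)\rightharpoonup\sqrt\rho\,v(t)$ in $L^2(\R^2)$. Likewise $\n\rho_n^{\gamma/2}\rightharpoonup\n\rho^{\gamma/2}$ in $L^2((0,t)\times\R^2)$. Weak lower semicontinuity of these norms, and Fatou's lemma for $\Pi(\rho_n(t))$, give $E(\rho,v)(t)\le E_0$. Theorem \ref{main} is proved. \qed

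\section{Proof of Theorem \ref{oneD}}\label{s4}

Section \ref{s3} uses symmetry only through \eqref{rad} and Lemma \ref{log}, and uses $N=2$ only through that lemma. On the line, \eqref{rad} holds for all fields. The lemma also holds, even without the logarithm. Indeed, each interval $[x,x+1]$ contains a point $y$ with $\Pi(\rho(y))\le K$, so that
\[
\rho^{\gamma/2}(x)\le\rho^{\gamma/2}(y)+\|\p_x\rho^{\gamma/2}\|_{L^2}\le C+\|\p_x\rho^{\gamma/2}\|_{L^2}.
\]
The proof of Theorem \ref{main} therefore applies without further change. \qed

\section*{Appendix}

The following lemma is standard; see for instance \cite[Chapter 15, Section 1]{T}.

\begin{lemma}\label{picard}
Let $A$ be a diagonal matrix with positive diagonal entries, let $\Phi$ be smooth with $\Phi(0,0)=0$, and let $U_0\in C_c^\infty(\R^N)$. The problem
\[
\p_tU-A\D U=\Phi(U,\n U),\qquad U(0)=U_0,
\]
has a unique maximal solution belonging to $C^1([0,T^*);H^s)$ for all $s$. If $T^*<\infty$, then $\sup_{t<T^*}\|U(t)\|_{W^{1,\infty}}=\infty$.
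\end{lemma}

\begin{proof}
Let $s>N/2+1$ be an integer. By Moser's composition estimates \cite[Chapter 13, Section 3]{T}, the map $U\mapsto\Phi(U,\n U)$ is Lipschitz from bounded subsets of $H^s$ to $H^{s-1}$, and
\[
\|\Phi(U,\n U)\|_{H^{s-1}}\le C_s\big(\|U\|_{W^{1,\infty}}\big)\big(1+\|U\|_{H^s}\big).
\]
On bounded time intervals, $e^{tA\D}$ maps $H^{s-1}$ to $H^s$ with norm at most $Ct^{-1/2}$. The Duhamel map is therefore a contraction on a ball of $C([0,t_0];H^s)$, where $t_0$ depends only on a bound for $\|U_0\|_{H^s}$. This gives a unique maximal $H^s$ solution, whose $H^s$ norm is unbounded if its lifespan is finite. On a bounded interval where $\|U\|_{W^{1,\infty}}$ is bounded, we have
\[
\|U(t)\|_{H^s}\le C+C\int_0^t(t-t')^{-1/2}\|U(t')\|_{H^s}\,dt',
\]
so $\|U\|_{H^s}$ is bounded by (G). This proves the criterion. Since $H^s\subset W^{1,\infty}$, it also shows that the lifespan does not depend on $s$. The regularity in time follows from the equation.
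\end{proof}

\end{document}
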